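\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\def\qed{\hfill$\blacksquare$\par\medskip}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\LD}{\mathsf{LieDer}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Hom}{\mathsf{Hom}}
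\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dM}{\mathrm d}

\begin{document}
\title{Rigidity of a Lie algebra with a derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\LD$ pair $(\g,\varphi)$ consists of a Lie algebra and a derivation. Tang, Fr\'egier and Sheng proved that such a pair is rigid if its second cohomology group vanishes. We replace this sufficient condition by a necessary and sufficient one. When $\cH^2(\g;\g)$ is finite-dimensional or $\varphi$ is inner, it states that the pair is rigid exactly when $\g$ is rigid and $[\varphi,\Der(\g)]=\Der(\g)$. We show that no nonzero finite-dimensional pair is rigid, and we characterize those which are rigid up to scaling the derivation. Finally, we disprove the converse of the cohomological theorem and determine how far it fails: a local Artinian algebra is the deformation ring of a rigid pair if and only if it is defined over $\Qb$.
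\end{abstract}

\tableofcontents

\section{Introduction}

The usual test for the rigidity of an algebraic structure is the vanishing of a second cohomology group. It goes back to Gerstenhaber (\cite{Ger}) for associative algebras and to Nijenhuis and Richardson (\cite{NR}) for Lie algebras. For Lie algebras the test is not exact. Richardson found rigid Lie algebras with nonzero second cohomology (\cite{Ri}), and nilpotent elements in the local rings of the scheme of Lie brackets were studied by Carles and Petit (\cite{CP}).

Tang, Fr\'egier and Sheng developed a deformation theory for $\LD$ pairs $(\g,\varphi)$, in which the bracket and the derivation vary together. Their rigidity theorem (\cite[Section 4.1]{TFS}) is the implication
\begin{equation}\label{eq:TFS}
\cH^2_{\LD}(\g;\g)=0\quad\Longrightarrow\quad(\g,\varphi)\text{ is rigid}.
\end{equation}
It has since been proved for Leibniz algebras and 3-Lie algebras with a derivation (\cite{Das,GS,XL}) and for differential Lie algebras of arbitrary weight (\cite{LQYZ}). These results give sufficient conditions only. As far as we know, neither the converse of \eqref{eq:TFS} nor the range of its hypothesis has been determined. This paper addresses both questions.

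After fixing the framework in Section \ref{sec:def}, we give in Section \ref{sec:rigid} an exact criterion valid for all pairs (Theorem \ref{thm:general}). We then reduce it to the underlying Lie algebra (Theorem \ref{thm:main}): if $\cH^2(\g;\g)$ is a direct sum of finite-dimensional $\varphi$-stable subspaces, then
$$(\g,\varphi)\text{ is rigid}\quad\Longleftrightarrow\quad\g\text{ is rigid and }[\varphi,\Der(\g)]=\Der(\g).$$
The point is that the last equality forces every derivation to lift to every deformation of $\g$. An example shows that the assumption cannot be dropped.

In Section \ref{sec:finite} we find that no nonzero finite-dimensional pair is rigid, so that \eqref{eq:TFS} never applies to such a pair. We characterize the finite-dimensional pairs that are rigid up to scaling $\varphi$. We also prove that $\dim\cH^2_{\LD}(\g;\g)=1$ implies this property, with exactly three exceptions.

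Section \ref{sec:examples} provides counterexamples to the converse of \eqref{eq:TFS} and to the converse of its finite-dimensional replacement. In Section \ref{sec:class} we determine the deformation rings of all rigid pairs with finite-dimensional second cohomology.

Several tools in the last two sections are borrowed. The encoding of equations by points and lines is due to von Staudt, and underlies the universality theorems in \cite{KM,Mn,Va}. Extending a graded Lie algebra by a torus and computing its cohomology by \cite{HS} is the method of \cite{CP,CG}. The treatment of vector fields follows \cite{Fu}. The use of derivations of the ground field to find a field of definition is in the spirit of \cite{Bu}.

Some questions remain. Without the assumption on $\cH^2(\g;\g)$, our criterion involves the deformations of $\g$ to which $\varphi$ lifts, and we have no simpler description of them. We also do not treat derivations of nonzero weight.

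\vspace{2mm}
Throughout, $\K$ is an algebraically closed field of characteristic $0$ and $\Qb\subset\K$ is the subfield of algebraic numbers. Lie algebras may be infinite-dimensional, and cochains are arbitrary alternating multilinear maps.

\section{$\LD$ pairs and their deformations}\label{sec:def}

In this section, we recall the second cohomology group of a pair and collect the standard facts on deformations that will be needed.

\subsection{The second cohomology group}

Let $\g$ be a Lie algebra with bracket $\omega$, and put $C^n(\g;\g)=\Hom(\wedge^n\g,\g)$. With the Nijenhuis-Richardson bracket, $\bigoplus_{n\geq1}C^n(\g;\g)$ is a differential graded Lie algebra (dgLa). Its differential $[\omega,\cdot]$ agrees up to sign with the Chevalley-Eilenberg operator $\dM$. For $X\in C^1(\g;\g)=\End(\g)$ we have
$$[X,f]=X\circ f-\sum_i f\circ(\Id\otimes\cdots\otimes X\otimes\cdots\otimes\Id),$$
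and $X$ is a derivation exactly when $[X,\omega]=0$. Thus $\Der(\g)$ acts on the cohomology $\cH^n(\g;\g)$. Inner derivations act as zero. If $\varphi$ acts on a space $M$, we write $M^\varphi$ for its kernel.

\begin{defi}[\cite{TFS}]
A {\bf $\LD$ pair} is a couple $(\g,\varphi)$ with $\varphi\in\Der(\g)$. Its $2$-cocycles are the $(f,X)\in C^2(\g;\g)\times C^1(\g;\g)$ with $\dM f=0$ and $\dM X=[\varphi,f]$. Its $2$-coboundaries are the $\partial Y=(\dM Y,[\varphi,Y])$ with $Y\in C^1(\g;\g)$. The quotient is denoted by $\cH^2_{\LD}(\g;\g)$.
\end{defi}

The next lemma reflects the description of the complex as a mapping cone (\cite{LQYZ}).

\begin{lem}\label{lem:seq}
The maps $X\mapsto(0,X)$ and $(f,X)\mapsto f$ induce an exact sequence
$$0\to\Der(\g)/[\varphi,\Der(\g)]\to\cH^2_{\LD}(\g;\g)\to\cH^2(\g;\g)^\varphi\to0.$$
\end{lem}
\pf A closed $f$ is the first component of a $2$-cocycle exactly when $[\varphi,f]$ is exact. If $f=\dM Y$, then $(f,X)-\partial Y$ has the form $(0,D)$ with $D\in\Der(\g)$. Finally, $(0,D)=\partial Y$ means that $Y\in\Der(\g)$ and $D=[\varphi,Y]$. \qed

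\subsection{Deformation rings}

A {\bf base} is either $\K[[t]]$ or a commutative local Artinian $\K$-algebra with residue field $\K$. Its maximal ideal is denoted by $\m$. Tensor products with $\K[[t]]$ are understood to be completed.

A deformation of $\g$ over a base $A$ is an element $\omega_A\in\omega+C^2(\g;\g)\otimes\m$ with $[\omega_A,\omega_A]=0$. A deformation of $(\g,\varphi)$ consists of such an $\omega_A$ and of $\varphi_A\in\varphi+\End(\g)\otimes\m$ with $[\varphi_A,\omega_A]=0$. In this situation we say that $\varphi$ {\bf lifts} to $\omega_A$. Equivalence is given by the action of the group $\Id+\End(\g)\otimes\m$, and the sets of equivalence classes are denoted by $\Def_\g(A)$ and $\Def_{(\g,\varphi)}(A)$. Over the dual numbers $\K[\epsilon]$ they are $\cH^2(\g;\g)$ and $\cH^2_{\LD}(\g;\g)$.

A deformation over $\K[[t]]$ is called {\bf formal}. As in \cite{TFS}, a pair or a Lie algebra is {\bf rigid} if all its formal deformations are equivalent to the constant one.

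A morphism $F\to G$ of functors on Artinian bases is {\bf smooth} if $F(B)\to F(A)\times_{G(A)}G(B)$ is onto for every surjection $B\to A$. It is {\bf \'etale} if it is moreover bijective on $\K[\epsilon]$.

\begin{defi}
A complete local Noetherian $\K$-algebra $S$ with residue field $\K$ is the {\bf deformation ring} of $(\g,\varphi)$ if there is an \'etale morphism $\Hom(S,-)\to\Def_{(\g,\varphi)}$, where $\Hom$ denotes local $\K$-algebra homomorphisms.
\end{defi}

By Schlessinger's theorem (\cite{Sch}), this ring exists exactly when $\cH^2_{\LD}(\g;\g)$ is finite-dimensional, and it is unique up to isomorphism. Its Zariski tangent space is $\cH^2_{\LD}(\g;\g)$.

\begin{lem}\label{lem:lead}
{\rm(i)} If a deformation $(\omega+t^kf,\varphi+t^kX)$ over $\K[t]/(t^{k+1})$ is trivial, then $(f,X)$ is a coboundary.

{\rm(ii)} A formal deformation which is trivial modulo every power of $t$ is trivial.
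\end{lem}
\pf An automorphism of the constant deformation over $\K[t]/(t^k)$ which is congruent to $\Id$ is the exponential of an element of $t\,\Der(\g)^\varphi[t]$. It therefore lifts to $\K[[t]]$. Consequently a trivialization modulo $t^{k+1}$ can be corrected so as to extend any given trivialization modulo $t^k$. In (i) we obtain a trivialization $\Id+t^kY$, whence $(f,X)=\pm\partial Y$. In (ii) we obtain a compatible sequence of trivializations and pass to the limit. \qed

\begin{pro}\label{pro:artin}
A pair with deformation ring $S$ is rigid if and only if $S$ is Artinian.
\end{pro}
\pf By smoothness, the truncations of a formal deformation are induced by one homomorphism $S\to\K[[t]]$. If $S$ is Artinian, this homomorphism kills the maximal ideal, and Lemma \ref{lem:lead}(ii) applies.

If $S$ is not Artinian, normalizing a one-dimensional integral quotient gives $\psi:S\to\K[[t]]$ which is nonzero on the maximal ideal. Let $(t^k)$ be the ideal generated by the image of the maximal ideal. Modulo $t^{k+1}$, the map $\psi$ is a nonzero tangent vector $S\to\K[\epsilon]$ followed by $\epsilon\mapsto t^k$. The induced formal deformation is nontrivial by Lemma \ref{lem:lead}(i). \qed

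\section{Rigidity of a $\LD$ pair}\label{sec:rigid}

In this section, we characterize rigid pairs. We first treat arbitrary pairs, and then determine when a pair has the same deformations as its Lie algebra.

\subsection{The general case}

\begin{defi}
A pair $(\g,\varphi)$ is {\bf divisible} if $[\varphi,\Der(\g)]=\Der(\g)$.
\end{defi}

\begin{pro}\label{pro:normal}
Let $U$ be a complement of $[\varphi,\Der(\g)]$ in $\Der(\g)$, and let $(\omega_t,\varphi_t)$ be a formal deformation of $(\g,\varphi)$.
\begin{itemize}
\item[\rm(i)] If $\omega_t$ is a trivial deformation of $\g$, then $(\omega_t,\varphi_t)$ is equivalent to $(\omega,\varphi+D_t)$ for some $D_t\in tU[[t]]$.
\item[\rm(ii)] If $\cH^2(\g;\g)^\varphi=0$, then $\omega_t$ is trivial.
\end{itemize}
\end{pro}
\pf (i) We may assume $\omega_t=\omega$, so that $\varphi_t\in\Der(\g)[[t]]$. For $X\in\Der(\g)$, conjugation by $\exp(t^kX)$ preserves $\omega$ and the coefficients of $\varphi_t$ of order less than $k$. It adds $[X,\varphi]$ to the coefficient of $t^k$, which can thus be moved into $U$. We do this for $k=1,2,\dots$; the product of these transformations converges $t$-adically.

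(ii) Suppose that $\omega_t\equiv\omega+t^k\omega_k$ modulo $t^{k+1}$. The coefficients of $t^k$ in the two defining equations give $\dM\omega_k=0$ and $[\varphi,\omega_k]+[\varphi_k,\omega]=0$. Hence the class of $\omega_k$ lies in $\cH^2(\g;\g)^\varphi=0$, and a transformation $\Id+t^kY$ removes $\omega_k$. We conclude by iteration. \qed

\begin{thm}\label{thm:general}
A pair $(\g,\varphi)$ is rigid if and only if it is divisible and every formal deformation of $\g$ to which $\varphi$ lifts is trivial.
\end{thm}
\pf A rigid pair clearly satisfies the second condition. For $D\in\Der(\g)$, the deformation $(\omega,\varphi+tD)$ is trivial, so $(0,D)$ is a coboundary. By Lemma \ref{lem:seq}, $D\in[\varphi,\Der(\g)]$. The converse is Proposition \ref{pro:normal}(i) with $U=0$. \qed

By Lemma \ref{lem:seq} and Proposition \ref{pro:normal}(ii), this theorem contains \eqref{eq:TFS}.

\subsection{Reduction to the underlying Lie algebra}

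\begin{defi}
An operator $T$ on a vector space $M$ is {\bf block-finite} if $M$ is a direct sum of finite-dimensional $T$-stable subspaces.
\end{defi}

This holds if $M$ is finite-dimensional or $T$ is diagonalizable, in particular if $T=0$.

\begin{lem}\label{lem:trivial}
Let $(\g,\varphi)$ be divisible and let $\rho$ be a representation of $\Der(\g)$ on $M$. If $T=\rho(\varphi)$ is block-finite, then $\rho=0$.
\end{lem}
\pf Let $B$ be one of the summands. The inclusion $\iota:B\to M$ and the projection $\pi:M\to B$ commute with $T$. Put $T_B=T|_B$ and
$$E=\{\pi\rho(X)\iota\mid X\in\Der(\g)\}\subset\End(B).$$
Divisibility gives $[T_B,E]=E$. Since $E$ is finite-dimensional, $[T_B,\cdot]$ is injective on $E$. But $T_B\in E$, so $T_B=0$. Hence $T=0$, and $\rho(\Der(\g))=[T,\rho(\Der(\g))]=0$. \qed

\begin{pro}\label{pro:lift}
Suppose that $(\g,\varphi)$ is divisible and that $\varphi$ is block-finite on $\cH^2(\g;\g)$. Let $\omega_A$ be a deformation of $\g$ over an Artinian base $A$, and let $L_A$ be its Lie algebra of $A$-linear derivations. Then:
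\begin{itemize}
\item[\rm(i)] $L_A\to L_{A'}$ is surjective for every quotient base $A'$ of $A$;
\item[\rm(ii)] $[\varphi_A,L_A]=L_A$ for every lift $\varphi_A\in L_A$ of $\varphi$.
\end{itemize}
\end{pro}
\pf We use induction on $\dim A$, the case $A=\K$ being the hypothesis. It suffices to consider $A'=A/J$ with $\dim J=1$, so that $\m J=0$.

Given $X\in L_{A'}$, choose a lift $\tilde X\in\End(\g)\otimes A$. Then $[\tilde X,\omega_A]\in C^2(\g;\g)\otimes J$ is a cocycle, because $[\omega_A,\omega_A]=0$. Changing the lift changes it by an arbitrary coboundary. Denoting its class by $o(X)$, we get an exact sequence
$$0\to\Der(\g)\otimes J\to L_A\to L_{A'}\stackrel{o}{\longrightarrow}\cH^2(\g;\g)\otimes J.$$
Let $X_0,Y_0\in\Der(\g)$ be the reductions of $X,Y\in L_{A'}$. The graded Jacobi identity gives
$$o([X,Y])=X_0\cdot o(Y)-Y_0\cdot o(X).$$
The right side vanishes, since $\Der(\g)$ acts trivially on $\cH^2(\g;\g)$ by Lemma \ref{lem:trivial}. By induction, $\varphi$ has a lift $\varphi'\in L_{A'}$ and every element of $L_{A'}$ is a commutator $[\varphi',Y]$. Thus $o=0$, which proves (i). The operator $[\varphi_A,\cdot]$ is surjective on $\Der(\g)\otimes J$ and on $L_{A'}$, hence on $L_A$. This proves (ii). \qed

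\begin{thm}\label{thm:iso}
The forgetful morphism $\Def_{(\g,\varphi)}\to\Def_\g$ is bijective on all Artinian bases if and only if $(\g,\varphi)$ is divisible and $\varphi$ is block-finite on $\cH^2(\g;\g)$.
\end{thm}
\pf By Lemma \ref{lem:seq}, bijectivity on $\K[\epsilon]$ implies that the pair is divisible and that $\varphi$ acts as zero on $\cH^2(\g;\g)$.

Conversely, surjectivity follows from Proposition \ref{pro:lift}(i). For injectivity we must show that two lifts $\varphi_1,\varphi_2\in L_A$ of $\varphi$ are conjugate under an automorphism of $\omega_A$ congruent to $\Id$. By induction there is such an automorphism over $A'=A/J$. Its logarithm lifts to $L_A$, so the automorphism lifts as well. We may therefore assume $\varphi_1-\varphi_2\in\Der(\g)\otimes J$. Write this difference as $[\varphi,X]$ with $X\in\Der(\g)\otimes J$. Then $\Id+X$ conjugates $\varphi_1$ to $\varphi_2$. \qed

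We can now state the main criterion.

\begin{thm}\label{thm:main}
Suppose that $\varphi$ is block-finite on $\cH^2(\g;\g)$, for instance that $\varphi$ is inner or that $\dim\cH^2(\g;\g)<\infty$. Then $(\g,\varphi)$ is rigid if and only if $\g$ is rigid and $[\varphi,\Der(\g)]=\Der(\g)$.
\end{thm}
\pf If the pair is divisible, Proposition \ref{pro:lift}(i), applied successively to the bases $\K[t]/(t^k)$, shows that $\varphi$ lifts to every formal deformation of $\g$. The statement follows from Theorem \ref{thm:general}. \qed

\begin{ex}
The hypothesis cannot be omitted. Let $\g=\K[x]$ be abelian and $\varphi=\Id+\partial_x$. Clearly $\g$ is not rigid. The pair is divisible, since $[\varphi,X]=Y$ amounts to the solvable recursion $\partial_xX(x^k)=Y(x^k)+kX(x^{k-1})$. Moreover $\varphi-2$ is locally nilpotent on $\wedge^2\g$ and injective on $\g$, so $C^2(\g;\g)^\varphi=0$. Thus $\cH^2_{\LD}(\g;\g)=0$ and the pair is rigid.
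\end{ex}

\section{Finite-dimensional $\LD$ pairs}\label{sec:finite}

In this section, we show that a nonzero finite-dimensional pair always deforms. We then describe the pairs whose only deformations come from scaling the derivation.

\begin{thm}\label{thm:none}
Let $\g\neq0$ and let $\varphi$ be block-finite on $\g$. Then $(\g,\varphi)$ is not divisible. Hence it is not rigid and $\cH^2_{\LD}(\g;\g)\neq0$. This applies to every nonzero finite-dimensional pair.
\end{thm}
\pf Otherwise Lemma \ref{lem:trivial}, with $M=\g$, gives $\Der(\g)=0$. But $\Der(\g)$ contains the inner derivations, and it contains $\Id$ if these all vanish. The remaining assertions follow from Theorem \ref{thm:general} and Lemma \ref{lem:seq}. \qed

\begin{rmk}
The same argument applies to Leibniz algebras and 3-Lie algebras. So the rigidity theorems of \cite{Das,GS,XL} have no nonzero finite-dimensional instance either.
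\end{rmk}

For the rest of this section, $\g$ is nonzero and finite-dimensional. Lemma \ref{lem:seq} then gives
\begin{equation}\label{eq:dim}
\dim\cH^2_{\LD}(\g;\g)=\dim\Der(\g)^\varphi+\dim\cH^2(\g;\g)^\varphi,
\end{equation}
and the first summand is at least $1$.

\begin{defi}
The pair $(\g,\varphi)$ is {\bf rigid up to scaling} if every formal deformation is equivalent to $(\omega,c\varphi)$ for some $c\in1+t\K[[t]]$. It is a {\bf grading pair} if $\varphi$ is nonzero and diagonalizable, and $\Der(\g)^\varphi=\K\varphi$.
\end{defi}

For a grading pair, a deformation $\omega_A$ of $\g$ is called {\bf graded} if $[\varphi,\omega_A]=0$. We write $\Def^{\rm gr}_\g(A)$ for the set of graded deformations modulo equivalences commuting with $\varphi$.

\begin{pro}\label{pro:graded}
For a grading pair and any base $A$, the map $(\omega_A,c)\mapsto(\omega_A,c\varphi)$ induces a bijection
$$\Def^{\rm gr}_\g(A)\times(1+\m)\longrightarrow\Def_{(\g,\varphi)}(A).$$
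\end{pro}
\pf Let $(\omega_A,\varphi_A)$ be a deformation. Since $\End(\g)=\End(\g)^\varphi\oplus[\varphi,\End(\g)]$, successive conjugations by elements of $\Id+\End(\g)\otimes\m^k$ make $\varphi_A$ commute with $\varphi$. Then $[\varphi_A,\cdot]$ preserves the eigenspaces of $\varphi$ in $C^2(\g;\g)\otimes A$, and it is invertible on those with nonzero eigenvalue. Hence $\omega_A$ is graded.

For any $c\in A$, the map $\varphi_A-c\varphi$ is now a derivation of $\omega_A$ commuting with $\varphi$. If it vanishes modulo $\m^k$, its leading term lies in $\K\varphi\otimes\m^k/\m^{k+1}$ and can be absorbed in $c$. By induction $\varphi_A=c\varphi$ for some $c\in1+\m$. This proves surjectivity.

If an equivalence $\Phi$ satisfies $c\,\Phi\varphi=c'\varphi\Phi$, its diagonal block on an eigenspace with nonzero eigenvalue shows that $c=c'$. Then $\Phi$ commutes with $\varphi$, which proves injectivity. \qed

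Let $\aff$ be the nonabelian Lie algebra of dimension $2$. Up to automorphisms, each of $\aff$ and $\sll$ has exactly one nonzero nilpotent derivation $\nu$. We call $(\K,0)$, $(\aff,\nu)$ and $(\sll,\nu)$ the {\bf exceptional pairs}. Each of them satisfies $\cH^2(\g;\g)=0$, $\dim\Der(\g)^\varphi=1$ and $\varphi\in[\varphi,\Der(\g)]$.

\begin{lem}\label{lem:exc}
If $\dim\Der(\g)^\varphi=1$, then $(\g,\varphi)$ is a grading pair or an exceptional pair.
\end{lem}
\pf Put $L=\Der(\g)$ and let $Z$ be the center of $\g$. Recall that $\dim\g/Z\neq1$. If $\dim L=1$, then $\g$ is abelian, so $\g=\K$ and the claim is clear.

Let $\dim L\geq2$, so that $\varphi\neq0$. The Jordan components of $\varphi$ lie in $L^\varphi=\K\varphi$. Thus $\varphi$ is diagonalizable or nilpotent, and only the second case needs attention. There $\ad_\varphi$ has a single Jordan block on $L$. Choose a basis $e_{-1}=\varphi,e_0,\dots,e_r$ of $L$ with $[\varphi,e_i]=e_{i-1}$ for $i\geq0$. If $r\geq1$, the Leibniz rule gives
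$$\ad_\varphi^{2r}[e_{r-1},e_r]=\left(\binom{2r}{r}-\binom{2r}{r-1}\right)\varphi\neq0.$$
As $\ad_\varphi^{r+2}=0$, we get $r\leq1$. For $r=0$ we have $L\cong\aff$. For $r=1$ the formula shows that $L$ is perfect, so $L\cong\sll$.

Since $\dim L$ is not a square, $\g$ is not abelian. Thus $\g/Z$ is an ideal of $L$ of dimension at least $2$, and it equals $L$. Central extensions of $\aff$ and $\sll$ split, so $\g\cong L\oplus Z$. Finally $Z=0$, since otherwise $\End(Z)$ would give outer derivations. \qed

\begin{thm}\label{thm:scaling}
Let $(\g,\varphi)$ be a nonzero finite-dimensional pair.
\begin{itemize}
\item[\rm(i)] It is rigid up to scaling if and only if it is a grading pair and $\Def^{\rm gr}_\g(\K[[t]])$ is a point.
\item[\rm(ii)] If $\cH^2_{\LD}(\g;\g)$ has its least possible dimension $1$, then the pair is rigid up to scaling, except for the three exceptional pairs, which are not.
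\end{itemize}
\end{thm}
\pf (i) Suppose that the pair is rigid up to scaling. The deformations $(\omega,\varphi+tD)$ and Lemma \ref{lem:seq} show that $\Der(\g)=\K\varphi+[\varphi,\Der(\g)]$. By Theorem \ref{thm:none} we get $\varphi\notin[\varphi,\Der(\g)]$ and $\dim\Der(\g)^\varphi=1$. So the pair is not exceptional, and it is a grading pair by Lemma \ref{lem:exc}. For grading pairs the equivalence follows from Proposition \ref{pro:graded}.

(ii) By \eqref{eq:dim}, $\dim\Der(\g)^\varphi=1$ and $\cH^2(\g;\g)^\varphi=0$. If the pair is not exceptional, it is a grading pair, and Proposition \ref{pro:normal} applies with $U=\K\varphi$. The exceptional pairs are excluded by (i). \qed

\section{Rigid $\LD$ pairs with nontrivial second cohomology}\label{sec:examples}

In this section, we construct counterexamples to the converses of \eqref{eq:TFS} and of Theorem \ref{thm:scaling}(ii). We fix a local Artinian $\K$-algebra $R$ which is {\bf defined over $\Qb$}, meaning that its structure constants in some basis are algebraic numbers. The choice $R=\K[\epsilon]$ already gives counterexamples.

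\subsection{An auxiliary graded Lie algebra}

Put $V=\K^3$. A {\bf configuration} consists of finite families of nonzero vectors $v_p\in V$ $(p\in\cP)$ and $f_l\in V^*$ $(l\in\cL)$, and of a set $I\subset\cP\times\cL$ such that $f_l(v_p)=0$ for $(p,l)\in I$. We view the $v_p$ as points and the $f_l$ as lines of the projective plane. Coincidences, and incidences outside $I$, are allowed. A {\bf lift} over a base $A$ is a lift of all these points and lines to the plane over $A$ which satisfies the incidences in $I$.

The following is a form of von Staudt's construction (compare \cite{KM}).

\begin{lem}\label{lem:staudt}
There is a configuration, containing a projective frame, whose lifts over any base $A$, modulo projective transformations congruent to the identity, correspond naturally to $\Hom(R,A)$.
\end{lem}
\pf Write $R=R_1\otimes_k\K$, where $k\subset\K$ is a number field and $R_1$ is a finite local $k$-algebra with residue field $k$. As a $\mathbb Q$-algebra, $R_1$ is presented by finitely many equations with integer coefficients, and $R_1\to k\subset\K$ is a solution $\xi$. Any lift $R_1\to A$ of this map is $k$-linear, because $k/\mathbb Q$ is separable. So the solutions in $A$ congruent to $\xi$ form the set $\Hom(R,A)$. After introducing variables for intermediate sums and products, we may assume that each equation reads
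$$z_4=z_1z_2+z_3,$$
where every $z_i$ is a variable or one of the constants $0,1$.

Write $(\alpha,\beta)$ for $(\alpha:\beta:1)$. Begin with the frame $O=(0,0)$, $U=(1,1)$, $X=(1:0:0)$, $Y=(0:1:0)$ and the lines $OU$ and $XY$. A lift of the frame is made constant by a unique projective transformation congruent to the identity. For each variable $z$, add the point $P_z=(\xi_z,\xi_z)$, required to lie on $OU$. Its lifts are the points $(z,z)$ with $z\in\xi_z+\m$. Put $P_0=O$ and $P_1=U$.

Each further point or line will be the meet or join of two earlier ones that are distinct over $\K$. It receives a new label, and its two defining incidences are put in $I$. Its lift is therefore uniquely determined by the earlier ones. First add the lines $P_zX$ and $P_zY$. For each equation, intersect these to obtain $(1,z_1)$, $(0,z_3)$ and $(z_2,z_4)$. Join $O$ to $(1,z_1)$, intersect with $XY$ to obtain $(1:z_1:0)$, and join this point to $(0,z_3)$. The resulting line is $\beta=z_1\alpha+z_3$. We put in $I$ one more incidence, namely that $(z_2,z_4)$ lies on this line. This is precisely the given equation. \qed

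Fix such a configuration. Let $\Lambda$ be the lattice with basis $\varepsilon_p$ $(p\in\cP)$, $\varepsilon_*$, $\varepsilon_l$ $(l\in\cL)$, and put $\ft=\Hom(\Lambda,\K)$. Let $\n$ be the $\Lambda$-graded space spanned by $V$ and by vectors $a_p,b_p,c_l,d_l$ and $w_{pl}$ for $(p,l)\notin I$, with the following weights:
$$\begin{array}{c|c|c|c|c|c}
a_p&V&d_l&b_p&c_l&w_{pl}\\ \hline
\varepsilon_p&\varepsilon_*&\varepsilon_l&\varepsilon_*-\varepsilon_p&\varepsilon_l-\varepsilon_*&\varepsilon_l-\varepsilon_p
\end{array}$$
With $\varepsilon_0=0$, these weights $\varepsilon_j-\varepsilon_i$ are the arrows $i\to j$ of an acyclic graph on $\{0\}\sqcup\cP\sqcup\{*\}\sqcup\cL$. Hence a nonempty sum of weights is never zero, and it is a weight only if the arrows form a path. So every $\Lambda$-graded skew-symmetric bracket on $\n\otimes A$ has the form
\begin{equation}\label{eq:n}
[a_p,b_p]=\tilde v_p,\quad[v,c_l]=\tilde f_l(v)d_l,\quad[b_p,c_l]=\lambda_{pl}w_{pl},\quad[a_p,w_{pl}]=\mu_{pl}d_l,
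\end{equation}
where $v\in V$ and the last two brackets occur only for $(p,l)\notin I$. The Jacobi identity needs checking only on the triples $(a_p,b_p,c_l)$, where it reads
\begin{equation}\label{eq:jac}
\tilde f_l(\tilde v_p)=0\ \text{ for }(p,l)\in I,\qquad\tilde f_l(\tilde v_p)=\lambda_{pl}\mu_{pl}\ \text{ for }(p,l)\notin I.
\end{equation}
We make $\n$ a Lie algebra by taking $\tilde v_p=v_p$, $\tilde f_l=f_l$, $\lambda_{pl}=1$ and $\mu_{pl}=f_l(v_p)$. Let $\Def^\Lambda_\n(A)$ be the set of its $\Lambda$-graded deformations modulo $\Lambda$-graded equivalences.

\begin{pro}\label{pro:n}
We have $\Def^\Lambda_\n(A)\cong\Hom(R,A)$, naturally in the base $A$. Moreover $\Der(\n)^\ft=\ft$.
\end{pro}
\pf Rescaling $w_{pl}$ normalizes $\lambda_{pl}$ to $1$, and then \eqref{eq:jac} determines $\mu_{pl}$. The graded equivalences act on the remaining data by changing the basis of $V\otimes A$ and by rescaling the $\tilde v_p$ and $\tilde f_l$ independently. The first claim now follows from Lemma \ref{lem:staudt}.

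A derivation of weight zero has every $v_p$ as an eigenvector. It is therefore scalar on $V$, since the configuration contains a frame. After subtracting a unique element of $\ft$, it vanishes on $a_p$, $V$ and $d_l$. By \eqref{eq:n} it then vanishes on $b_p$, $c_l$ and $w_{pl}$. \qed

\subsection{The infinite-dimensional case}

We use two general facts. The first is the standard smoothness criterion (\cite[Proposition 2.18 and Section 3]{Ma}). In our numbering of cochains, it says that a morphism of dgLas which is bijective on $\cH^2$ and injective on $\cH^3$ induces an \'etale morphism of deformation functors.

The second concerns a semidirect product $\mathfrak a\ltimes\mathfrak b$. Extend an $\mathfrak a$-invariant cochain of $\mathfrak b$ by zero whenever an argument lies in $\mathfrak a$. This defines a morphism of dgLas
\begin{equation}\label{eq:zero}
C^{\geq1}(\mathfrak b;\mathfrak b)^{\mathfrak a}\longrightarrow C^{\geq1}(\mathfrak a\ltimes\mathfrak b;\mathfrak a\ltimes\mathfrak b).
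\end{equation}
Indeed, it preserves the insertion of one cochain into another. The differential of an extended cochain vanishes on tuples with one argument in $\mathfrak a$ by invariance, and on tuples with several such arguments term by term.

\begin{lem}\label{lem:torus}
The Lie algebra $\h=\ft\ltimes\n$ satisfies $\cH^0(\h;\h)=\cH^1(\h;\h)=0$. The morphism $C^{\geq1}(\n;\n)^\ft\to C^{\geq1}(\h;\h)$ is bijective on $\cH^2$ and injective on $\cH^3$.
\end{lem}
\pf By Cartan's homotopy formula, $\cH^*(\h;\h)$ is computed by the $\ft$-invariant cochains. They form the complex $\wedge\ft^*\otimes C^*(\n;\h)^\ft$, whose differential is that of the second factor. Since no nonempty sum of weights of $\n$ vanishes, this second factor is
$$\ft\to C^1(\n;\n)^\ft\to C^2(\n;\n)^\ft\to\cdots.$$
By Proposition \ref{pro:n} it has no cohomology in degrees $0$ and $1$. The lemma follows. \qed

Let $W=\K[x]\partial_x$ be the Lie algebra of polynomial vector fields on the line. It acts on $\h[x]=\h\otimes\K[x]$. The $\K[x]$-multilinear extension of a cochain of $\h$ is $W$-invariant. So \eqref{eq:zero} gives a morphism of dgLas from the cochains of $\h$ to those of $W\ltimes\h[x]$.

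\begin{lem}\label{lem:current}
For any Lie algebra $\h$, the Lie algebra $\g=W\ltimes\h[x]$ satisfies
$$\cH^n(\g;\g)\cong\cH^n(\h;\h)\oplus\cH^{n-1}(\h;\h).$$
For $n\geq2$, the above morphism induces the inclusion of the first summand.
\end{lem}
\pf The element $E=x\partial_x$ grades $\g$, with $x^{k+1}\partial_x$ and $\h\otimes x^k$ in degree $k$. Let $\g_+$ be the subalgebra of degrees $\geq0$. Let $M$ be one of the $\g$-modules $\h[x]$ and $W=\g/\h[x]$, and let $\widehat M$ be its $x$-adic completion.

A cochain with values in $M$ or $\widehat M$ is a pointwise convergent sum of homogeneous components. On the cochains whose component of degree $0$ vanishes, $E$ acts invertibly: the inverse divides the component of degree $k$ by $k$. By Cartan's formula, $\cH^*(\g;M)$ and $\cH^*(\g;\widehat M)$ are both computed by the cochains of degree $0$, so they agree.

Taylor's formula identifies $\widehat M$ with the coinduced module $\Hom_{U(\g_+)}(U(\g),M/xM)$. By Shapiro's lemma (\cite[Section 1.5]{Fu}), restriction to $\g_+$ followed by evaluation at $x=0$ gives
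$$\cH^*(\g;M)\cong\cH^*(\g_+;M/xM).$$
The right side is again computed by the cochains of degree $0$.

For $M=W$ there are none, since $M/xM$ has degree $-1$. Hence $\cH^*(\g;\g)\cong\cH^*(\g;\h[x])$. For $M=\h[x]$ they form the complex $C^*(\K E\oplus\h;\h)$, where $E$ is central and acts as zero. This gives the stated decomposition. An extended cochain of $\h$ is sent to its pullback along $\K E\oplus\h\to\h$, which proves the last claim. \qed

\begin{thm}\label{thm:infinite}
Let $\g=W\ltimes(\ft\ltimes\n)[x]$ and $\varphi=\ad_{\partial_x}$. Then $(\g,\varphi)$ is rigid and its deformation ring is $R$.
\end{thm}
\pf By Lemmas \ref{lem:torus} and \ref{lem:current}, we have $\cH^1(\g;\g)=0$, and $C^{\geq1}(\n;\n)^\ft\to C^{\geq1}(\g;\g)$ is bijective on $\cH^2$ and injective on $\cH^3$. Hence $\Hom(R,-)\cong\Def^\Lambda_\n\to\Def_\g$ is \'etale.

All derivations of $\g$ are inner and $[\partial_x,\g]=\g$, so the pair is divisible. Since $\varphi$ is inner, Theorem \ref{thm:iso} gives $\Def_{(\g,\varphi)}\cong\Def_\g$. Thus the deformation ring is $R$, and the pair is rigid by Proposition \ref{pro:artin}. \qed

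\subsection{The finite-dimensional case}

We now enlarge $\n$ so that only one grading survives. Fix $p_0\in\cP$. Let $\deg:\Lambda\to\mathbb Z$ send the basis of $\Lambda$ to $10,10^2,\dots$, in the following order: $\varepsilon_{p_0}$, then $\varepsilon_*$, then the other $\varepsilon_p$, then the $\varepsilon_l$. The degrees occurring in $\n$ are nonzero multiples of $10$. A relation $\lambda=\mu$ or $\lambda+\mu=\nu$ among weights of $\n$ holds if and only if it holds for their degrees. The vectors in
$$\Sigma=\{a_p\mid p\in\cP\}\cup\{b_{p_0}\}\cup\{c_l\mid l\in\cL\}$$
have positive degrees, and their weights form a basis of $\Lambda$. The other $b_p$ have negative degrees.

Choose an integer $N\equiv5\pmod{10}$ larger than all degrees in $\n$. Let $\n_0$ be the direct product of $\n$ and the Heisenberg algebra $[y,y']=y''$, where $y,y',y''$ have degrees $1,N,N+1$. Let $M$ have a basis $q_0,\dots,q_N$ with $\deg q_j=N/2+j$, and let $T$ be the shift $Tq_j=q_{j+1}$, $Tq_N=0$. Define a bracket on $\n'=\n_0\oplus M$ by extending that of $\n_0$ as follows:
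\begin{itemize}
\item each $e\in\Sigma\cup\{y,y'\}$ acts on $M$ by $T^{\deg e}$;
\item $V$ and the remaining basis vectors of $\n_0$ act on $M$ by zero;
\item $[q_0,q_1]=y''$, and $[q_i,q_j]=0$ for all other $i<j$.
\end{itemize}
Let $\varphi$ be multiplication by the degree.

\begin{thm}\label{thm:finite}
The pair $(\n',\varphi)$ is a finite-dimensional $\LD$ pair. It is rigid up to scaling, and its deformation ring is $R[[s]]$.
\end{thm}
\pf Consider a degree-preserving skew-symmetric bracket on $\n'\otimes A$ which reduces to the given one. The degrees in $M$ are not integers, those in $\n_0$ are congruent to $0,1,5$ or $6$ modulo $10$, and $\deg q_i+\deg q_j\geq N+1$ for $i\neq j$. It follows that the bracket consists of a $\Lambda$-graded bracket on $\n\otimes A$, of brackets
$$[y,y']=\gamma y'',\qquad[q_0,q_1]=\gamma'y''\qquad(\gamma,\gamma'\in1+\m),$$
and of a degree-preserving map $\rho:\n_0\otimes A\to\End(M)\otimes A$. Note that $\rho(y'')=0$ for degree reasons, so $y''$ is central. After rescaling the $q_j$, we may assume $\rho(y)=T$.

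The Jacobi identity on $\n_0$ reduces to that on $\n$. With two arguments in $\n_0$ and one in $M$, it says that $\rho$ is a representation. This forces $\rho(e)$ to commute with $T$ for $e\in\n$. Thus $\rho(e)=\chi(e)T^{\deg e}$ for homogeneous $e\in\n$ of positive degree, and $\rho(e)=0$ in negative degree. Also $\rho(y')=\chi(y')T^N$ automatically. All these operators commute. So the only remaining condition for a representation is that $\rho$ vanish on $[\n\otimes A,\n\otimes A]$, which is spanned by $V$, the $d_l$ and the $w_{pl}$.

The other Jacobi identities now hold automatically. For three arguments in $M$, this is because $y''$ is central. For $e\in\n_0$ of degree $k\geq1$ and $i\neq j$, both $[\rho(e)q_i,q_j]$ and $[q_i,\rho(e)q_j]$ vanish, since $i+j+k\geq2$. In negative degree we have $\rho(e)=0$. Taking $A=\K$, we see that $\n'$ is a Lie algebra.

A graded deformation of $\n'$ is therefore given by a $\Lambda$-graded deformation of $\n$ and by arbitrary elements $\chi(e)$ $(e\in\Sigma)$, $\chi(y')$, $\gamma$, $\gamma'$ of $1+\m$. The group $\Hom(\Lambda,1+\m)$ preserves the bracket on $\n\otimes A$, and we use it to make $\chi=1$ on $\Sigma$. Rescaling $y'$, then $y''$, and then all of $M$ by a common factor makes $\chi(y')=\gamma=\gamma'=1$. Hence restriction to $\n$ induces a bijection
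$$\Def^{\rm gr}_{\n'}(A)\cong\Def^\Lambda_\n(A)\cong\Hom(R,A).$$

Next let $D$ be a derivation of $\n'$ of degree $0$. After subtracting a multiple of $\varphi$, we have $Dy=0$. Then $D$ acts on $M$ by a scalar $\sigma$. The relations $[e,q_0]=q_{\deg e}$ give $De=0$ for $e\in\Sigma\cup\{y'\}$. As $D|_\n\in\ft$, we get $D|_\n=0$. Also $Dy''=D[y,y']=0$, and $[q_0,q_1]=y''$ gives $2\sigma=0$. Thus $(\n',\varphi)$ is a grading pair.

Proposition \ref{pro:graded} now yields $\Def_{(\n',\varphi)}(A)\cong\Hom(R,A)\times(1+\m)\cong\Hom(R[[s]],A)$. Since $\Hom(R,\K[[t]])$ is a point, the pair is rigid up to scaling. \qed

\section{Classification of deformation rings of rigid $\LD$ pairs}\label{sec:class}

In this section, we show that the condition imposed on $R$ in Section \ref{sec:examples} is necessary, for pairs of any dimension.

\begin{lem}\label{lem:extend}
Let $R$ be a local Artinian $\K$-algebra. If $R$ or $R[[s]]$ is the deformation ring of a pair, then every derivation $D$ of the field $\K$ extends to a derivation of the ring $R$.
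\end{lem}
\pf Let $S$ be the deformation ring, and let $\pi:S\to R$ be the identity or the map $s\mapsto0$. It induces a deformation over $R$. Let $B$ be the ring $R[\epsilon]$ with the $\K$-algebra structure $\lambda\mapsto\lambda+\epsilon D(\lambda)$. Then $B$ is an Artinian base and $B\to R$ is a surjection of $\K$-algebras.

Choose a basis of the Lie algebra. The structure constants of the deformation over $R$, regarded as elements of the ring $B$, define a lift of this deformation to $B$. By smoothness, $\pi$ lifts to a $\K$-algebra homomorphism $S\to B$. Its restriction to $R\subset S$ has the form $r\mapsto r+\epsilon\tilde D(r)$, where $\tilde D$ is a derivation extending $D$. \qed

\begin{lem}\label{lem:descent}
Let $R$ be a finite-dimensional $\K$-algebra to which every derivation of $\K$ extends. Then $R$ is defined over $\Qb$.
\end{lem}
\pf Let $n=\dim R$, let $\mu\in\K^{n^3}$ be the structure constants in a basis, and let $G=GL_n$ act by change of basis. Applying an extension of $D$ to the multiplication table shows that the vector $D(\mu)$ is tangent to the orbit $G\mu$ at $\mu$.

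Let $Z$ be the smallest closed subvariety defined over $\Qb$ which contains $\mu$. It is irreducible, and $\mu$ is generic in it over $\Qb$. Its tangent vectors at $\mu$ are the $\Qb$-derivations $\Qb[\mu]\to\K$. These extend to $\K$, so every such vector is of the form $D(\mu)$. Hence the differential of the action map $G\times Z\to\K^{n^3}$ at $(1,\mu)$ has rank $\dim G\mu$.

This map is $G$-equivariant and defined over $\Qb$, so $\dim G\mu$ is its generic rank. As the characteristic is $0$, the closure $Y$ of its image has dimension $\dim G\mu$. Therefore $G\mu$ is open in the irreducible variety $Y$. Since $Y$ is defined over $\Qb$, the orbit contains a point with algebraic coordinates. \qed

\begin{thm}\label{thm:class}
For a local Artinian $\K$-algebra $R$ with residue field $\K$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $R$ is defined over $\Qb$;
\item[\rm(b)] $R$ is the deformation ring of a rigid $\LD$ pair;
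\item[\rm(c)] $R[[s]]$ is the deformation ring of a finite-dimensional $\LD$ pair which is rigid up to scaling.
\end{itemize}
In {\rm(b)} the derivation can be chosen inner and locally nilpotent, with finite-dimensional kernel. Every rigid pair with finite-dimensional second cohomology has such an $R$ as its deformation ring.
\end{thm}
\pf Theorems \ref{thm:infinite} and \ref{thm:finite} show that (a) implies (b) and (c). The derivation $\ad_{\partial_x}$ has the stated properties. Lemmas \ref{lem:extend} and \ref{lem:descent} show that each of (b) and (c) implies (a). The last assertion follows from Proposition \ref{pro:artin}. \qed

Recall from \cite{TFS} that a deformation of order $n$ is one over $\K[t]/(t^{n+1})$.

\begin{cor}
For all $r,n\geq1$ there is a rigid $\LD$ pair with $\dim\cH^2_{\LD}(\g;\g)=r$ in which every nonzero class is the infinitesimal of a deformation of order $n$, but of no deformation of order $n+1$. In particular, the converse of \eqref{eq:TFS} is false.
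\end{cor}
\pf Take $R=\K[u_1,\dots,u_r]/(u_1,\dots,u_r)^{n+1}$. Every nonzero tangent vector $R\to\K[t]/(t^2)$ lifts to $\K[t]/(t^{n+1})$, and none lifts to $\K[t]/(t^{n+2})$. Since $\Hom(R,-)\to\Def_{(\g,\varphi)}$ is \'etale, the same holds for deformations. \qed

\begin{thebibliography}{99}

\bibitem{Bu} A. Buium, Fields of definition of algebraic varieties in characteristic zero, \emph{Compositio Math.} 61 (1987), 339-352.

\bibitem{CP} R. Carles and T. Petit, Versal deformations and versality in central extensions of Jacobi's schemes, arXiv:1009.0696.

\bibitem{CG} V. Coll and M. Gerstenhaber, Cohomology of Lie semidirect products and poset algebras, \emph{J. Lie Theory} 26 (2016), 79-95.

\bibitem{Das} A. Das, Leibniz algebras with derivations, arXiv:2003.07392.

\bibitem{Fu} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.

\bibitem{Ger} M. Gerstenhaber, On the deformation of rings and algebras, \emph{Ann. of Math. (2)} 79 (1964), 59-103.

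\bibitem{GS} S. Guo and R. Saha, On 3-Lie algebras with a derivation, arXiv:2110.04715.

\bibitem{HS} G. Hochschild and J.-P. Serre, Cohomology of Lie algebras, \emph{Ann. of Math. (2)} 57 (1953), 591-603.

\bibitem{KM} M. Kapovich and J. Millson, On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties, \emph{Publ. Math. IH\'ES} 88 (1998), 5-95.

\bibitem{LQYZ} W. Lyu, Z. Qi, J. Yang and G. Zhou, Formal deformations, cohomology theory and $L_\infty[1]$-structures for differential Lie algebras of arbitrary weight, arXiv:2403.18170.

\bibitem{Ma} M. Manetti, Deformation theory via differential graded Lie algebras, \emph{Seminari di Geometria Algebrica 1998-1999}, Scuola Normale Superiore, Pisa, 1999; arXiv:math/0507284.

\bibitem{Mn} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, \emph{Lecture Notes in Math.} 1346, Springer, 1988, 527-543.

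\bibitem{NR} A. Nijenhuis and R. Richardson, Cohomology and deformations in graded Lie algebras, \emph{Bull. Amer. Math. Soc.} 72 (1966), 1-29.

\bibitem{Ri} R. Richardson, On the rigidity of semi-direct products of Lie algebras, \emph{Pacific J. Math.} 22 (1967), 339-344.

\bibitem{Sch} M. Schlessinger, Functors of Artin rings, \emph{Trans. Amer. Math. Soc.} 130 (1968), 208-222.

\bibitem{TFS} R. Tang, Y. Fr\'egier and Y. Sheng, Cohomologies of a Lie algebra with a derivation and applications, \emph{J. Algebra} 534 (2019), 65-99; arXiv:1903.02141.

\bibitem{Va} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} 164 (2006), 569-590.

\bibitem{XL} S. Xu and J. Liu, Cohomologies of 3-Lie algebras with derivations, arXiv:2110.04215.

\end{thebibliography}
\end{document}
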